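\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\def\E{\mathbb E}
\def\tr{\mathrm{tr}}
\def\true{\Sigma^*}
\def\cL{\mathcal L}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\title{Linear Covariance Models at the Parametric Rate\\ in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate a $p\times p$ covariance matrix that lies in, or near, a given linear space of dimension $m$. Banded, Toeplitz, covariance graph, tree and variance component models are all of this kind. Their likelihood is not concave, and it is often unbounded when the sample size $n$ is below $p$. Convex least squares methods avoid both problems, but their guarantees carry over to the inverse matrix only at a price polynomial in the condition number $\kappa$. We construct a polynomial-time estimator that, for every linear model, has relative Frobenius risk $O(m\log\kappa/n)$ and Kullback--Leibler risk $O(m\log^2\kappa/n)$. It needs only a fourth moment condition and $n\gtrsim\log\kappa\,\log p$. Over the family of all linear models, each bound is optimal up to one factor of $\log\kappa$. The estimator satisfies an oracle inequality, and one convex program returns it to the model with the same Kullback--Leibler guarantee. In particular, we obtain an exactly banded, positive definite estimator that adapts to the bandwidth and tolerates eigenvalues far below the sampling noise. A variant works from a single Gaussian observation.
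\end{abstract}

\section{Introduction}

An estimated covariance matrix is usually inverted before it is used, as in discriminant analysis, generalized least squares or kriging. When there are more variables than observations, this requires structure, and many of the structures met in practice are linear. Following \citet{And70}, we call a linear space $L$ of symmetric $p\times p$ matrices a \emph{linear covariance model}, and we write $m\ge1$ for its dimension. The matrices of bandwidth $K$ form such a model, with $m\le p(K+1)$. So do the Toeplitz matrices, the matrices with zeros prescribed by a graph, and the linear combinations of $m$ given kernels. The last case covers variance components and Brownian motion on a tree.

Let $X_1,\dots,X_n$ be independent copies of a mean zero vector $X\in\mathbb R^p$ with covariance $\true$. Given an estimate with inverse $Q$, let $b_1,\dots,b_p$ be the eigenvalues of $Q\true$. We study the losses
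\begin{equation}\label{eq:losses}
\cL(Q)=\|{\true}^{1/2}Q{\true}^{1/2}-I\|_F^2=\sum_i(b_i-1)^2,\qquad
D(\true,Q^{-1})=\sum_i(b_i-1-\log b_i).
\end{equation}
The second is twice the Kullback--Leibler divergence of $N(0,Q^{-1})$ from $N(0,\true)$. Both are invariant under linear changes of variables. A count of parameters suggests that both should be of order $m/n$ when $\true\in L$. We ask whether an efficient algorithm can come close to this rate when $n\ll p$ and $\true$ is ill conditioned.

One line of work shrinks or projects the sample covariance matrix $S$. It includes banding \citep{BL08}, tapering \citep{CZZ10}, block thresholding \citep{CY12} and localization \citep{SCQ26}; see \citet{CRZ16} for a survey. Our starting point is the convex banding estimator of \citet{BBX16}. It is fast, exactly banded and adaptive, and it satisfies an oracle inequality in Frobenius norm. These methods control additive error. Thus \citet{BBX16} prove positive definiteness under the condition $\lambda_{\min}(\true)\gtrsim K\sqrt{\log p/n}$, and converting a squared Frobenius bound to \eqref{eq:losses} costs a factor $\kappa^2$. For least squares this cost is real. If $\true=\mathrm{diag}(s,t,s+t)$ with $s=1/2$ and $t=1/\kappa$, the least squares estimate of $t$ is $(2S_{22}+S_{33}-S_{11})/3$. It has no relative accuracy until $n$ is of order $\kappa^2$.

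A second line of work maximizes the likelihood \citep{And73,CDR07,BT11}, which is not concave on $L$. \citet{ZUR17} show that hill climbing nevertheless succeeds once $n$ is about $14p$. Maximum likelihood cannot simply be extended to $n<p$. For any connected covariance graph, and so for any band, the likelihood is then almost surely unbounded \citep{DFKP19}. The convex dual estimator of \citet{Kau96} is also unavailable, since it uses $S^{-1}$.

Guarantees in Kullback--Leibler loss that do not depend on conditioning are known in other settings. \citet{Ver10} proves an oracle inequality when the structure is placed on the Cholesky factor of ${\true}^{-1}$, so that the likelihood splits into separate regressions. The method of \citet{YB99} applies to any model, but it returns a mixture of exponentially many densities. To our knowledge, no polynomial-time method for general linear covariance models was known to approach the rate $m/n$ for $n<p$ without a polynomial dependence on $\kappa$.

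\subsection{The guarded scoring estimator}

We give such a method and call it \emph{guarded scoring}. Write $\ell=\log(e\kappa)$. Our results are the following.

\medskip\noindent 1. For every linear model, the estimator has $\cL$-risk of order $m\ell/n$ and $D$-risk of order $m\ell^2/n$. The data need not be Gaussian, and $n$ may be as small as a multiple of $\ell\log p$. If $\true\notin L$, an oracle inequality holds (Theorem \ref{thm:main}).

\medskip\noindent 2. One convex program makes the estimator satisfy any convex constraint in $L$ exactly, while remaining positive definite (Theorem \ref{thm:proper}). The model may be selected from the data (Theorem \ref{thm:adapt}). For banding, this carries the adaptivity of \citet{BBX16} over to the Kullback--Leibler loss.

\medskip\noindent 3. The rate $m/n$ cannot be improved for the usual models, and for some models the $D$-risk must be of order at least $m\ell/n$ (Theorem \ref{thm:lower}).

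\medskip\noindent 4. From a single Gaussian observation, a variant has $D$-loss at most $m^2$ times a polylogarithmic factor (Theorem \ref{thm:single}).

\medskip
The method is a damped form of the scoring iteration of \citet{And73}. That iteration whitens the data by the current estimate and runs least squares in the model. When $n\ll p$, some directions involve more parameters than the sample can determine. A step may underestimate the variance in such a direction, which amplifies the noise in the next step. We show that these directions can be computed without knowing $\true$, and that there are only $O(m/N)$ of them for a batch of size $N$. The algorithm inflates the variance along them and takes a scoring step on their complement.

Several ingredients have precedents. Refining a preconditioner over $\log\kappa$ rounds is used for unstructured private estimation by \citet{KLSU19}. Down-weighting a few rows of high leverage is an idea from randomized linear algebra \citep{CLM15}. The matrix form of leverage that we use appears in the volumetric barrier of \citet{Ans00}. The new elements are the guarded step and the descent inequality of Proposition \ref{prop:descent}, which holds however far the iterate is from $\true$.

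Section \ref{sec:def} defines the estimator. Section \ref{sec:comp} treats its computation and states the descent inequality. Section \ref{sec:theory} contains the statistical results. Longer proofs are in the appendices.

\section{The definition of the guarded scoring estimator}\label{sec:def}

We write $\langle A,B\rangle=\tr(AB)$, and $C,c$ denote positive absolute constants that may change from line to line. For symmetric $A$, the matrix $[A]_a^b$ is obtained by moving each eigenvalue to the nearest point of $[a,b]$. Throughout, $\gamma=1/40$. The estimator uses the numbers $\kappa$ and $\nu$ of Assumption 1 in Section \ref{sec:theory}.

One step takes a positive definite matrix $Q$, a threshold $\theta>0$, and the matrix $S_N=N^{-1}\sum X_iX_i^T$ of a batch of $N$ observations.
\begin{enumerate}
\item Put $R=Q^{1/2}$ and $L_Q=\{RAR+tI:A\in L,\ t\in\mathbb R\}$. For an orthonormal basis $(A_k)$ of $L_Q$, form the \emph{leverage matrix} $\Lambda=\sum_kA_k^2$. It does not depend on the basis.
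\item Let $P$ be the orthogonal projector onto the span of the eigenvectors of $\Lambda$ with eigenvalue above $\theta$. Put $G=I-P$.
\item Choose the basis to diagonalize the quadratic form $A\mapsto\|GAG\|_F^2$, so that the matrices $GA_kG$ are mutually orthogonal. Put $s_k=\|GA_kG\|_F$. For those $k$ with $s_k\ge\gamma$, put $C_k=GA_kG/s_k$, and let $V$ be the span of these $C_k$.
\item Compute
\begin{equation}\label{eq:H}
H=\sum_k\langle C_k,\,RS_NR-I\rangle\,C_k
\end{equation}
and return
\begin{equation}\label{eq:step}
Q^+=\Big[R\big(I-\gamma[H]_{-1}^{1}-2\gamma P\big)R\Big]_{1/\kappa}^{\kappa}.
\end{equation}
\end{enumerate}
Algorithm \ref{alg} repeats this step on disjoint batches of growing size.

\begin{algorithm}[h]
\caption{Guarded scoring.}\label{alg}
Put $T=\lceil4000\,\ell\rceil$ and $J=\lfloor n/(2T)\rfloor$. Initialize $Q=I$.
\begin{itemize}
\item For $j=J,J-1,\dots,1$ (epoch $j$), put $N_j=\lceil n/(2^{j+1}T)\rceil$. Take $T$ steps $Q\leftarrow Q^+$, each on a new batch of size $N_j$, with $\theta=\gamma^4N_j/\nu$.
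\item Return $\hat Q$, the average of the $T$ matrices from which the steps of epoch $1$ start.
\end{itemize}
\end{algorithm}

\noindent At most $n/2+JT\le n$ observations are used.

\subsection{The leverage matrix}

For a unit vector $u$, the number $u^T\Lambda u$ measures how many parameters involve the direction $u$. In a covariance graph model at $Q=I$, the matrix $\Lambda$ is diagonal, with entries $1+\deg(i)/2$. Leverage changes with $Q$, so it is recomputed at every step. The analysis uses only the following facts, in which $\Pi$ is the orthogonal projection onto $V$.

\begin{lem}\label{lem:lev}
(i) $\tr P\le(m+1)/\theta$.\\
(ii) $\Lambda'=\sum_kC_k^2$ satisfies $\tr\Lambda'\le m+1$ and $\Lambda'\preceq(\theta/\gamma^2)I$.\\
(iii) $\|GAG-\Pi(GAG)\|_F\le\gamma\|A\|_F$ for all $A\in L_Q$.
\end{lem}
\begin{proof}
We have $\tr\Lambda=\dim L_Q\le m+1$, which gives (i). Likewise $\tr\Lambda'=\dim V\le m+1$. Next,
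\[
\gamma^2\Lambda'\preceq\sum_kGA_kGA_kG\preceq G\Lambda G\preceq\theta I.
\]
The square of the left side of (iii) equals $\sum_{s_k<\gamma}s_k^2\langle A,A_k\rangle^2$.
\end{proof}

\section{Computation and properties}\label{sec:comp}

A step consists of matrix products, an orthonormalization and a fixed number of eigendecompositions. It costs $O(mp^3+m^2p^2+Np^2)$ operations on real numbers, with an eigendecomposition counted at its usual cubic cost. There are at most $n/2$ steps. No local search or special starting point is involved.

\subsection{Guarded scoring as a descent method}

We measure progress by the potential
\[
\Psi(Q)=\tfrac12\cL(Q)+D(\true,Q^{-1})=\sum_i\Big(\frac{b_i^2-1}{2}-\log b_i\Big).
\]
It grows quadratically where a variance is underestimated, and only logarithmically where a variance is overestimated. This asymmetry is what makes it cheap to inflate a few directions. Put
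\[
B=R\true R,\qquad\Delta=B-I,\qquad\text{so that}\quad\cL(Q)=\|\Delta\|_F^2 .
\]

\begin{lem}\label{lem:pot}
Suppose $\kappa^{-1}I\preceq\true\preceq I$. Then\\
(i) $\Psi(I)\le p\ell$;\\
(ii) $\Psi(Q)\le8\ell\,\cL(Q)$ whenever $Q\succeq\kappa^{-1}I$;\\
(iii) $\Psi([Q]_{1/\kappa}^{\kappa})\le\Psi(Q)$ for all $Q\succ0$.
\end{lem}

\begin{prop}\label{prop:descent}
Suppose $\kappa^{-1}I\preceq\true\preceq I$. Let $Q\succ0$, let $P=I-G$ be any orthogonal projector, and let $H=GHG$ be any symmetric matrix. Then the update \eqref{eq:step} satisfies
\[
\Psi(Q^+)\le\Psi(Q)-\gamma\Big\{0.3\,\cL(Q)-22\,\|H-G\Delta G\|_F^2-5\,\tr P\Big\}.
\]
\end{prop}
\begin{proof}
Both results are proved in Appendix \ref{app:descent}.
\end{proof}

\noindent A step therefore needs only an estimate of $G\Delta G$ whose error is a small fraction of $\|\Delta\|_F$. It needs no information about $\Delta$ along the range of $P$, and no bound on $\|\Delta\|_{op}$.

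\section{Statistical properties of the guarded scoring estimator}\label{sec:theory}

Except in Theorems \ref{thm:lower} and \ref{thm:single}, we work under two assumptions.

\medskip\noindent\emph{Assumption 1.} We have $\kappa^{-1}I\preceq\true\preceq I$, and for some $\nu\ge1$,
\[
\mathrm{Var}(X^TAX)\le\nu\,\tr(A\true A\true)\quad\text{for all symmetric }A .
\]

\noindent\emph{Assumption 2.} $n\ge C_0\,\ell\log(ep)$ for a sufficiently large absolute constant $C_0$.

\begin{rem}
The first condition amounts to knowing crude upper and lower bounds on the spectrum, since the data can be rescaled. Replacing $\kappa$ by a fixed power of $\kappa$ changes only constants. The variance condition holds with $\nu=2$ for Gaussian data. It holds with $\nu=\max(2,\mu_4-1)$ if $X$ is a linear image of independent standardized variables with fourth moments at most $\mu_4$. It neither implies nor follows from the marginal sub-Gaussian condition of \citet{BBX16}.
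\end{rem}

For a set $\cC$ of symmetric matrices, define the relative approximation error
\[
\cA(\cC)=\inf\Big\{\|Z\|_F^2:\ Z={\true}^{-1/2}\Sigma{\true}^{-1/2}-I,\ \ \Sigma\in\cC,\ \ \|Z\|_{op}\le\gamma\Big\},
\]
with $\inf\emptyset=\infty$. It vanishes when $\true\in\cC$. The next result shows that the guard supplies the accuracy required in Proposition \ref{prop:descent}.

\begin{prop}\label{prop:step}
Under Assumption 1, for fixed $Q\succ0$ and $\theta=\gamma^4N/\nu$, the matrix \eqref{eq:H} satisfies
\[
\E\|H-G\Delta G\|_F^2\le10\gamma^2\cL(Q)+6\cA(L)+2\nu(m+1)/N .
\]
\end{prop}
\begin{proof}
See Appendix \ref{app:oracle}.
\end{proof}

\subsection{An oracle inequality}

Our main result follows.

\begin{theorem}\label{thm:main}
Under Assumptions 1 and 2, for every linear model $L$ of dimension $m$, the output of Algorithm \ref{alg} satisfies
\[
\E\,\cL(\hat Q)\le C\Big\{\cA(L)+\frac{\nu m\ell}{n}\Big\},\qquad
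\E\,D(\true,\hat Q^{-1})\le C\ell\Big\{\cA(L)+\frac{\nu m\ell}{n}\Big\}.
\]
\end{theorem}
\begin{proof}
See Appendix \ref{app:oracle}.
\end{proof}

\noindent No property of $L$ other than its dimension enters the bounds. If $\kappa$ is polynomial in $p$, both rates are $m/n$ up to powers of $\log p$. For larger samples the condition number leaves the rate altogether.

\begin{cor}\label{cor:tv}
Suppose also that $\true\in L$ and $n\ge C\nu m\ell$. Compute $\hat Q$ from one half of the sample and $S'$, the sample covariance matrix, from the other half. Let $\tilde\Sigma$ minimize $\|\hat Q^{1/2}(\Sigma-S')\hat Q^{1/2}\|_F$ over $\Sigma\in L$. Then, with probability at least $0.9$,
\[
\|{\true}^{-1/2}\tilde\Sigma{\true}^{-1/2}-I\|_F^2\le C\nu m/n .
\]
\end{cor}
\begin{proof}
Put $R=\hat Q^{1/2}$ and $B=R\true R$. By Theorem \ref{thm:main} and Markov's inequality, $\|B-I\|_{op}\le1/2$ with probability at least $0.95$. Condition on such a first half. The matrix $R\tilde\Sigma R-B$ is the projection of $RS'R-B$ onto the $m$-dimensional space $RLR$. By Assumption 1, its expected squared norm is at most $C\nu m\|B\|_{op}^2/n$. Multiply on both sides by $B^{-1/2}$ and apply Markov's inequality again.
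\end{proof}

\noindent Thus a Gaussian law in any linear covariance model can be learned to total variation distance $\epsilon$, in polynomial time, from $O(m/\epsilon^2+m\ell+\ell\log(ep))$ observations.

\subsection{Positive definite, exactly structured estimation}

The matrix $\hat Q^{-1}$ is positive definite, but it need not lie in $L$. Let $\cC\subset L$ be a nonempty convex set of positive definite matrices, closed relative to the positive definite cone. Define
\begin{equation}\label{eq:proj}
\hat\Sigma=\arg\min_{\Sigma\in\cC}\big\{\tr(\hat Q\Sigma)-\log\det\Sigma\big\}.
\end{equation}
The objective is strictly convex and has compact sublevel sets. This is an information projection \citep{Csi75}, and it is the dual estimator of \citet{Kau96} with $\hat Q$ in place of $S^{-1}$. When $\cC$ is given by linear matrix inequalities, interior point methods solve it to any accuracy in polynomial time \citep{VBW98}. We treat it as solved exactly.

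\begin{theorem}\label{thm:proper}
Under Assumptions 1 and 2,
\[
\E\,D(\true,\hat\Sigma)\le C\ell\Big\{\cA(\cC)+\frac{\nu m\ell}{n}\Big\}.
\]
\end{theorem}
\begin{proof}
See Appendix \ref{app:proper}.
\end{proof}

\noindent For a covariance graph with $s$ edges, $\hat\Sigma$ has the prescribed zeros and risk $O(\nu(p+s)\ell^2/n)$. This includes the range $n<p$, where for a connected graph the maximum likelihood estimator does not exist. For Toeplitz matrices, and for Brownian motion on a known tree with nonnegative branch lengths, the risk is $O(\nu p\ell^2/n)$.

\subsection{Minimax adaptive estimation}

Let $\cC_1,\dots,\cC_M$ be sets as above, in linear models of dimensions $m_1,\dots,m_M$. Compute the estimators $\hat\Sigma_j$ of \eqref{eq:proj} from one half of the sample. Let $\hat\jmath$ minimize $\tr(\hat\Sigma_j^{-1}S')+\log\det\hat\Sigma_j$, where $S'$ is computed from the other half.

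\begin{theorem}\label{thm:adapt}
Suppose Assumptions 1 and 2 hold, $\delta\in(0,1/2)$ and $n\ge C\nu M/\delta$. With probability at least $1-2\delta$,
\[
D(\true,\hat\Sigma_{\hat\jmath})\le\frac C\delta\Big[\ell\min_j\Big\{\cA(\cC_j)+\frac{\nu m_j\ell}{n}\Big\}+\frac{\nu M}{n}\Big].
\]
\end{theorem}
\begin{proof}
See Appendix \ref{app:proper}.
\end{proof}

Let $\mathcal B_K$ be the set of positive definite matrices of bandwidth at most $K$. Taking the bandwidths $1,2,4,\dots,2^{\lceil\log_2p\rceil}$ as candidates gives the following.

\begin{cor}\label{cor:band}
Suppose Assumptions 1 and 2 hold and $n\ge C\nu\log(ep)$. The selected estimator is exactly banded and positive definite, and with probability at least $0.9$,
\[
D(\true,\hat\Sigma_{\hat\jmath})\le C\ell\min_{K\ge1}\Big\{\cA(\mathcal B_K)+\frac{\nu pK\ell}{n}\Big\}.
\]
\end{cor}

\begin{rem}
Suppose $\cA(\mathcal B_K)\le M_1pK^{-(2\alpha+1)}$ for all $K\ge K_0$. Corollary \ref{cor:band} then gives
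\[
p^{-1}D(\true,\hat\Sigma_{\hat\jmath})\lesssim\ell\,(\ell/n)^{(2\alpha+1)/(2\alpha+2)}
\]
without knowledge of $\alpha$, with a constant depending on $M_1$, $K_0$ and $\nu$. The hypothesis holds for well conditioned matrices with $|\Sigma_{ij}|\lesssim|i-j|^{-\alpha-1}$, where this exponent is minimax in Frobenius norm \citep{CZZ10}. It also holds for $A\Sigma A^T$ whenever $\Sigma$ is such a matrix and $A$ is an invertible matrix of fixed bandwidth, however ill conditioned. Indeed, congruence leaves the spectrum of $Z$ unchanged.
\end{rem}

We now turn to lower bounds. The minimax risks below are over all estimators, for Gaussian data with $\true\in L$ and $\kappa^{-1}I\preceq\true\preceq I$.

\begin{theorem}\label{thm:lower}
(i) Suppose $\Sigma_0\in L$ satisfies $2\kappa^{-1}I\preceq\Sigma_0\preceq I/2$. Let $\Lambda_0$ be the leverage matrix at $Q=\Sigma_0^{-1}$. If $n\ge\|\Lambda_0\|_{op}\log(4p)$, the minimax risks for $\cL$ and for $D$ are at least $cm/n$.

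(ii) Let $\kappa\ge81$, and let $k$ be an integer with $1\le k\le p/(4n)$. There is a linear model with $8kn^2\le m\le11kn^2$ whose minimax risk for $D$ is at least $m\log\kappa/(11n)$.
\end{theorem}
\begin{proof}
See Appendix \ref{app:lower}.
\end{proof}

\noindent For $\kappa\ge4$ and $\Sigma_0=I/2$, part (i) applies to bands once $n\ge(K+1)\log(4p)$. It applies to graphs under the same condition with the maximal degree in place of $K$. For Toeplitz matrices it applies once $n\ge C\log^2(ep)$, since $\|\Lambda_0\|_{op}\le p^{-1}+\sum_{h=1}^{p-1}2/(p-h)$. Part (ii) shows that the dependence on $\kappa$ cannot be removed from the bound on $D$. As statements about all linear models, the two bounds of Theorem \ref{thm:main} are therefore each within one factor of $\ell$ of the truth.

\subsection{A single observation}

In time series, spatial statistics and mixed models, one often observes a single long vector. Fresh batches are then unavailable. A stricter guard allows the same observation to be used in every step.

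Fix $\delta\in(0,1/2)$ and put $\lambda=\log(ep\kappa/\delta)$ and $v=C_1m\lambda^3$, with $C_1$ a sufficiently large absolute constant. Starting from $Q=I$, take $T'=\lceil2000\,\ell\log(ep\ell)\rceil$ steps. In each, use $S_N=XX^T$ and $\theta=\gamma^2/(64v)$, and round the coefficients in \eqref{eq:H} to the nearest integers. Bases are chosen by a fixed deterministic rule. Let $\hat\Sigma$ be the projection \eqref{eq:proj} of the last iterate.

\begin{theorem}\label{thm:single}
Suppose $X\sim N(0,\true)$ with $\true\in\cC$ and $\kappa^{-1}I\preceq\true\preceq I$. With probability at least $1-\delta$,
\[
D(\true,\hat\Sigma)\le Cm^2\log^4(ep\kappa/\delta).
\]
\end{theorem}
\begin{proof}
See Appendix \ref{app:single}.
\end{proof}

\noindent This is the total loss over all $p$ coordinates. No condition on the angles between the matrices spanning $L$ is needed.

\section{Conclusion}

Every linear covariance model can be estimated in polynomial time at the parametric rate in relative error, up to powers of $\log\kappa$, from far fewer observations than variables. Neither the nonconcavity of the likelihood nor its unboundedness prevents this. It is enough to find the few directions that the sample cannot resolve and to overestimate the variance along them.

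Some questions remain. Our bounds exceed the lower bounds by a factor of $\log\kappa$, which comes from using a new batch in each step. For one observation we obtain $m^2$, where a count of parameters suggests $m$. The oracle inequality competes only with matrices that are close to $\true$ in relative operator norm. Finally, the constants were chosen to keep the proofs short, and we have not studied the algorithm numerically.

\appendix

\section{Proof of the descent inequality}\label{app:descent}

We repeatedly use three elementary facts. For symmetric $U$ and $B=I+\Delta$, and for $b\ge1/2$,
\begin{equation}\label{eq:elem}
\tr(UBUB)\le\tr(U^2B^2),\qquad B^2\preceq2I+2\Delta^2,\qquad b-1-\log b\le(b-1)^2 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:pot}]
(i) At $Q=I$ we have $b_i\in[1/\kappa,1]$, so each term of $\Psi$ is at most $\log\kappa$.

(ii) Here $b_i\ge\kappa^{-2}$. For $\kappa^{-2}\le b<1/2$ we have $b-1-\log b\le2\log\kappa\le8(\log\kappa)(b-1)^2$. With \eqref{eq:elem}, each term of $\Psi$ is at most $(3/2+8\log\kappa)(b_i-1)^2$.

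(iii) Up to an additive constant, $\Psi(Q)=\frac12\|{\true}^{1/2}Q{\true}^{1/2}\|_F^2-\log\det Q$, which is convex. Let $Q'=[Q]_{1/\kappa}^\kappa$. Let $u_i$ be common unit eigenvectors of $Q$ and $Q'$, with eigenvalues $q_i$ and $q_i'$. By convexity,
\[
\Psi(Q)-\Psi(Q')\ge\sum_i(q_i-q_i')\big(u_i^T\true Q'\true u_i-1/q_i'\big).
\]
If $q_i>\kappa$, then $Q'\succeq\kappa u_iu_i^T$, so $u_i^T\true Q'\true u_i\ge\kappa(u_i^T\true u_i)^2\ge1/\kappa=1/q_i'$. If $q_i<1/\kappa$, then $u_i^T\true Q'\true u_i\le\kappa=1/q_i'$. Hence every term is nonnegative.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:descent}]
Put $F=[H]_{-1}^1$, $E=\gamma(F+2P)$ and $\Delta_G=G\Delta G$, and write
\[
x=\|\Delta\|_F,\quad w=\|\Delta_G\|_F,\quad y=\|P\Delta\|_F,\quad e=\|H-\Delta_G\|_F,\quad r=\tr P .
\]
Then $w\le x$ and $x^2\le w^2+2y^2$. Also $F=GFG$, so $\|E\|_{op}\le2\gamma$.

By Lemma \ref{lem:pot}(iii), it suffices to bound $\Psi$ at $R(I-E)R$. The product of this matrix with $\true$ has the same eigenvalues as $(I-E)B$. Using \eqref{eq:elem} and $B^2-I=2\Delta+\Delta^2$,
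\begin{align}
\Psi(Q^+)-\Psi(Q)&\le-\langle E,B^2\rangle+\tfrac12\tr(EBEB)-\log\det(I-E)\nonumber\\
&\le-\langle E,\,2\Delta+\Delta^2\rangle+2\|E\|_F^2+\|E\|_{op}^2x^2 .\label{eq:expand}
\end{align}

\emph{The first order term.} Let $H'=[H]_{-1}^{\infty}$ and $z=\|H'\|_F$. The matrix $H'$ is the Frobenius projection of $H$ onto the convex set $\{A:A\succeq-I\}$, which contains $\Delta_G$. Hence $\|H'-\Delta_G\|_F\le e$ and $|z-w|\le e$.

For $t\ge-1$ we have $\min(t,1)(2t+t^2)\ge t^2$. Therefore $\langle F,2H'+H'^2\rangle\ge z^2$. Moreover $\|F\|_F\le z$ and $\|F\|_{op}\le1$. The matrix
\[
\Delta_G^2-H'^2=\Delta_G(\Delta_G-H')+(\Delta_G-H')H'
\]
has nuclear norm at most $e(w+z)$. It follows that
\[
\langle F,2\Delta_G+\Delta_G^2\rangle\ge z^2-3ze-we\ge w^2-6we-3e^2\ge\tfrac12w^2-21e^2 .
\]
Now $G\Delta^2G=\Delta_G^2+G\Delta P\Delta G$, and the last matrix is positive semidefinite with trace at most $y^2$. So
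\[
\langle F,2\Delta+\Delta^2\rangle\ge\tfrac12w^2-21e^2-y^2 .
\]
Since $\Delta\succeq-I$, we also have $\langle P,2\Delta+\Delta^2\rangle\ge y^2-2r$. Adding twice this inequality to the previous one gives
\begin{equation}\label{eq:first}
\langle F+2P,\,2\Delta+\Delta^2\rangle\ge\tfrac12w^2+y^2-21e^2-4r\ge\tfrac12x^2-21e^2-4r .
\end{equation}

\emph{The second order terms.} We have $\|E\|_F^2\le\gamma^2(z^2+4r)\le\gamma^2(2x^2+2e^2+4r)$. The last two terms of \eqref{eq:expand} therefore sum to at most
\[
\gamma^2(8x^2+4e^2+8r)=\gamma(0.2x^2+0.1e^2+0.2r).
\]
Combining this with \eqref{eq:expand} and \eqref{eq:first} completes the proof.
\end{proof}

\section{Proof of the oracle inequality}\label{app:oracle}

\begin{proof}[Proof of Proposition \ref{prop:step}]
Write $x=\|\Delta\|_F$. Since $C_k=GC_kG$, we have $\E H=\Pi(G\Delta G)$. We bound the variance and the bias separately.

By Assumption 1, \eqref{eq:elem} and Lemma \ref{lem:lev}(ii),
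\begin{align*}
\E\|H-\E H\|_F^2&\le\frac\nu N\sum_k\tr(C_kBC_kB)\le\frac\nu N\tr(\Lambda'B^2)\\
&\le\frac{2\nu(m+1)}N+\frac{2\nu\theta}{N\gamma^2}x^2=\frac{2\nu(m+1)}N+2\gamma^2x^2 .
\end{align*}

For the bias, take $\Sigma\in L$ and $Z$ as in the definition of $\cA(L)$. Put $\Xi=R(\Sigma-\true)R$, so that $\Delta+\Xi\in L_Q$. We can write $R{\true}^{1/2}=B^{1/2}O$ with $O$ orthogonal. Then $\Xi=B^{1/2}Z'B^{1/2}$ with $Z'=OZO^T$, and \eqref{eq:elem} gives
\[
\|\Xi\|_F^2\le\tr(Z'^2B^2)\le2\|Z\|_F^2+2\gamma^2x^2 .
\]
By Lemma \ref{lem:lev}(iii),
\[
\|\E H-G\Delta G\|_F\le\gamma\|\Delta+\Xi\|_F+\|\Xi\|_F\le\gamma x+(1+\gamma)\|\Xi\|_F .
\]
The squared bias is thus at most $2\gamma^2x^2+3\|\Xi\|_F^2\le8\gamma^2x^2+6\|Z\|_F^2$. Add the variance and take the infimum over $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Each batch is independent of the iterate to which it is applied. Put $\beta_j=\cA(L)+\nu m2^jT/n$, and note that $\gamma(0.3-220\gamma^2)\ge1/250$. Propositions \ref{prop:descent} and \ref{prop:step} and Lemma \ref{lem:lev}(i) show that every step of epoch $j$ satisfies
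\begin{equation}\label{eq:rec}
\E\Psi(Q^+)\le\E\Psi(Q)-\tfrac1{250}\E\cL(Q)+C\beta_j .
\end{equation}
All iterates satisfy $Q\succeq\kappa^{-1}I$. By Lemma \ref{lem:pot}(ii), the right side is at most
\[
\Big(1-\frac1{2000\,\ell}\Big)\E\Psi(Q)+C\beta_j .
\]
Let $a_j$ be the expected potential at the start of epoch $j$. Then $a_J\le p\ell$, and $a_{j-1}\le a_j/4+CT\beta_j$ by the choice of $T$. Since $\beta_j\le2^{j-1}\beta_1$,
\[
a_1\le4^{1-J}p\ell+CT\sum_{j\ge2}4^{2-j}\beta_j\le4^{1-J}p\ell+CT\beta_1 .
\]
Now sum \eqref{eq:rec} over the $T$ steps of epoch $1$, and use $\Psi\ge0$ and the convexity of $\cL$. This gives
\[
\E\cL(\hat Q)\le250\,(a_1/T+C\beta_1)\le C(4^{-J}p+\beta_1).
\]
Assumption 2 ensures that $J\ge1$ and $4^{-J}p\le C\ell/n$. The first bound follows. The second follows from $D\le\Psi$ and Lemma \ref{lem:pot}(ii), because $\hat Q\succeq\kappa^{-1}I$.
\end{proof}

\section{Projection and model selection}\label{app:proper}

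\begin{proof}[Proof of Theorem \ref{thm:proper}]
Put $U=\hat Q^{-1}$. For $\Sigma\in\cC$, the optimality condition for \eqref{eq:proj} gives
\begin{equation}\label{eq:pyth}
D(\Sigma,U)-D(\Sigma,\hat\Sigma)-D(\hat\Sigma,U)=\langle\hat Q-\hat\Sigma^{-1},\,\Sigma-\hat\Sigma\rangle\ge0 .
\end{equation}
Hence $D(\Sigma,\hat\Sigma)\le D(\Sigma,U)$.

Next let $A,W\succ0$ and $A'=A^{1/2}(I+Y)A^{1/2}$, where $\|Y\|_{op}\le1/2$. With $B=A^{1/2}W^{-1}A^{1/2}$,
\[
D(A',W)=D(A,W)+\langle Y,B-I\rangle+\tr Y-\log\det(I+Y).
\]
The inequality $\tr((I-Y)B)-\log\det((I-Y)B)\ge p$ can be rewritten as
\[
\langle Y,B-I\rangle\le D(A,W)-\tr Y-\log\det(I-Y).
\]
Therefore
\begin{equation}\label{eq:tri}
D(A',W)\le2D(A,W)-\log\det(I-Y^2)\le2D(A,W)+2\|Y\|_F^2 .
\end{equation}

Take $\Sigma\in\cC$ and $Z$ as in the definition of $\cA(\cC)$. The eigenvalues of $\Sigma^{-1/2}\true\Sigma^{-1/2}-I$ are $-z/(1+z)$, where $z$ runs over those of $Z$. Applying \eqref{eq:tri}, \eqref{eq:pyth} and \eqref{eq:tri} in turn,
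\[
D(\true,\hat\Sigma)\le2D(\Sigma,\hat\Sigma)+8\|Z\|_F^2\le2D(\Sigma,U)+8\|Z\|_F^2\le4D(\true,U)+12\|Z\|_F^2 .
\]
The result follows from Theorem \ref{thm:main}, since $\cA(L)\le\cA(\cC)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:adapt}]
Condition on the first half of the sample, and let $n'$ be the size of the second half. Put
\[
D_j=D(\true,\hat\Sigma_j),\qquad\xi_j=\langle\hat\Sigma_j^{-1}-{\true}^{-1},\,S'-\true\rangle .
\]
Up to a term that does not depend on $j$, the selection criterion is $D_j+\xi_j$. By Assumption 1, $\E\xi_j^2\le\nu\cL(\hat\Sigma_j^{-1})/n'$.

The function $f(b)=b-1-\log b$ satisfies $f(b)\ge(b-1)^2/(2\max(1,b))$. Hence $(b-1)^2\le4f(b)$ for $b\le2$, and $(b-1)^2\le16f(b)^2$ for $b\ge2$. It follows that $\cL(\hat\Sigma_j^{-1})\le4D_j+16D_j^2$.

Put $\epsilon=\nu M/(\delta n')$, which is at most $1/256$ by hypothesis. By Chebyshev's inequality, with probability at least $1-\delta$ we have, for all $j$,
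\[
|\xi_j|\le2\sqrt{\epsilon D_j}+D_j/4\le D_j/2+4\epsilon .
\]
On this event, $D_{\hat\jmath}\le3\min_jD_j+16\epsilon$. Finally, apply Theorem \ref{thm:proper} and Markov's inequality to the index that attains the minimum in the statement.
\end{proof}

\section{Proof of the lower bounds}\label{app:lower}

Under any prior, the Bayes rule for $D$ is the posterior mean $\bar\Sigma$ of $\true$. Its Bayes risk is $\E\log\det\bar\Sigma-\E\log\det\true$.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
(i) The losses are invariant under congruence, so we whiten by $\Sigma_0$. Let $A_1,\dots,A_m$ be an orthonormal basis of the whitened model, which contains $I$. For $\varepsilon\in\{-1,1\}^m$ put
\[
\Sigma_\varepsilon=I+\frac1{4\sqrt n}\sum_k\varepsilon_kA_k .
\]
For uniform signs, $\mathbb P(\|\sum\varepsilon_kA_k\|_{op}\ge t)\le2p\exp(-t^2/(2\|\Lambda_0\|_{op}))$ \citep{Tro12}. Taking $t=\sqrt{2n}$ shows that at least half of the sign vectors satisfy $\|\Sigma_\varepsilon-I\|_{op}\le1/2$. These correspond to admissible covariance matrices, and we put the uniform prior on them.

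This set of signs is symmetric, so the prior has entropy at least $\max(1,m-1)\log2\ge(m/2)\log2$. By \eqref{eq:elem}, the mutual information between $\varepsilon$ and the sample is at most
\[
\frac n2\max_\varepsilon\|\Sigma_\varepsilon-I\|_F^2=\frac m{32}.
\]
Hence the conditional entropies of the $\varepsilon_k$ given the sample sum to at least $m/4$. The entropy of a random sign is at most its standard deviation. By Jensen's inequality, the expected posterior variances of the $\varepsilon_k$ sum to at least $m/16$. Thus
\[
\E\|\Sigma_\varepsilon-\bar\Sigma\|_F^2\ge\frac m{256\,n}.
\]
On matrices with spectrum in $[1/2,3/2]$, the loss $D$ is bounded below by a multiple of the squared Frobenius distance. This proves the claim for $D$. On the same set, inversion is bi-Lipschitz in Frobenius norm. The expected posterior variance of $\Sigma_\varepsilon^{-1}$ is therefore also at least $cm/n$. Since $\cL(Q)\ge\frac14\|Q-\Sigma_\varepsilon^{-1}\|_F^2$, the claim for $\cL$ follows.

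(ii) Let $L$ consist of the block diagonal matrices with $k$ unrestricted blocks of size $4n$ and a multiple of the identity on any remaining coordinates. Then $8kn^2\le m\le11kn^2$. Set the remaining variances to one. Independently in each block, take the covariance
\[
\kappa^{-1}I+(1-\kappa^{-1})P_W,
\]
where $P_W$ projects onto a uniformly random subspace $W$ of dimension $2n$. In that block an observation can be written as $\kappa^{-1/2}\zeta_i+(1-\kappa^{-1})^{1/2}Y_i$, with $\zeta_i$ standard normal and $Y_i\sim N(0,P_W)$.

Revealing the $Y_i$ can only lower the Bayes risk. Given them, $W$ is the sum of their span and a uniform $n$-dimensional subspace of its $3n$-dimensional orthogonal complement. The posterior mean of the block is therefore at least $I/3$. Each block contributes at least $2n\log\kappa-4n\log3\ge n\log\kappa$ to the Bayes risk. The total is at least $kn\log\kappa\ge m\log\kappa/(11n)$.
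\end{proof}

\section{Proof of the single observation bound}\label{app:single}

\begin{proof}[Proof of Theorem \ref{thm:single}]
By Markov's inequality, $\|X\|^2\le2p/\delta$ with probability at least $1-\delta/2$. On this event, since $Q\preceq\kappa I$, every coefficient in \eqref{eq:H} is at most $W=\lceil4p\kappa/\delta\rceil$ in absolute value. Each iterate is a deterministic function of the earlier rounded coefficients. So all matrices from which a step starts belong to a nonrandom set $\mathcal Q$ with
\[
|\mathcal Q|\le T'(2W+1)^{(m+1)T'}\le\exp(Cm\lambda^3).
\]

Fix $Q\in\mathcal Q$, and put $x=\|\Delta\|_F$ and $\beta=\|GBG\|_{op}$. Since $\true\in L$, we have $\Delta\in L_Q$. The Cauchy--Schwarz inequality gives $\Delta^2\preceq x^2\Lambda$, and hence $\beta\le1+\sqrt\theta\,x$. In the same way, Lemma \ref{lem:lev}(ii) shows that every $A\in V$ with $\|A\|_F=1$ has $\|A\|_{op}\le\sqrt\theta/\gamma\le v^{-1/2}$. As $A=GAG$, the matrix $A'=B^{1/2}AB^{1/2}$ satisfies $\|A'\|_F\le\beta$ and $\|A'\|_{op}\le\beta v^{-1/2}$.

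For standard normal $g$ and $|t|<1/2$, we have $\log\E e^{t(g^2-1)}\le t^2/(1-2|t|)$. The resulting Bernstein inequality for Gaussian quadratic forms \citep[as in][]{LM00} shows that, with probability at least $1-e^{-v}$,
\[
\langle A,\,RXX^TR-B\rangle\le2\|A'\|_F\sqrt v+2\|A'\|_{op}v\le4\beta\sqrt v .
\]
Take a union bound over $\mathcal Q$ and over a $1/2$-net of the unit sphere of $V$, which has at most $5^{m+1}$ points. If $C_1$ is large enough, then with probability at least $1-\delta/2$, for all $Q\in\mathcal Q$,
\[
\|\Pi(RXX^TR-B)\|_F\le8\beta\sqrt v\le8\sqrt v+\gamma x .
\]

The bias is at most $\gamma x$ by Lemma \ref{lem:lev}(iii), and rounding adds an error of at most $\sqrt v$. On the intersection of the two events, every step therefore has
\[
\|H-G\Delta G\|_F^2\le(2\gamma x+9\sqrt v)^2\le8\gamma^2x^2+162\,v,\qquad\tr P\le Cmv .
\]
Proposition \ref{prop:descent} and Lemma \ref{lem:pot}(ii) give
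\[
\Psi(Q^+)\le\Big(1-\frac1{2000\,\ell}\Big)\Psi(Q)+Cmv .
\]
After $T'$ steps, $\Psi\le1+C\ell mv\le Cm^2\lambda^4$. By \eqref{eq:pyth}, projecting onto $\cC$ does not increase $D(\true,\cdot)$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Anderson(1970)]{And70} Anderson, T. W. (1970). Estimation of covariance matrices which are linear combinations or whose inverses are linear combinations of given matrices. In \emph{Essays in Probability and Statistics}, 1--24. University of North Carolina Press.

\bibitem[Anderson(1973)]{And73} Anderson, T. W. (1973). Asymptotically efficient estimation of covariance matrices with linear structure. \emph{Ann. Statist.} 1, 135--141.

\bibitem[Anstreicher(2000)]{Ans00} Anstreicher, K. M. (2000). The volumetric barrier for semidefinite programming. \emph{Math. Oper. Res.} 25, 365--380.

\bibitem[Bickel and Levina(2008)]{BL08} Bickel, P. J. and Levina, E. (2008). Regularized estimation of large covariance matrices. \emph{Ann. Statist.} 36, 199--227.

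\bibitem[Bien et~al.(2016)]{BBX16} Bien, J., Bunea, F. and Xiao, L. (2016). Convex banding of the covariance matrix. \emph{J. Amer. Statist. Assoc.} 111, 834--845. arXiv:1405.6210.

\bibitem[Bien and Tibshirani(2011)]{BT11} Bien, J. and Tibshirani, R. J. (2011). Sparse estimation of a covariance matrix. \emph{Biometrika} 98, 807--820.

\bibitem[Cai et~al.(2016)]{CRZ16} Cai, T. T., Ren, Z. and Zhou, H. H. (2016). Estimating structured high-dimensional covariance and precision matrices: optimal rates and adaptive estimation. \emph{Electron. J. Stat.} 10, 1--59.

\bibitem[Cai and Yuan(2012)]{CY12} Cai, T. T. and Yuan, M. (2012). Adaptive covariance matrix estimation through block thresholding. \emph{Ann. Statist.} 40, 2014--2042.

\bibitem[Cai et~al.(2010)]{CZZ10} Cai, T. T., Zhang, C.-H. and Zhou, H. H. (2010). Optimal rates of convergence for covariance matrix estimation. \emph{Ann. Statist.} 38, 2118--2144.

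\bibitem[Chaudhuri et~al.(2007)]{CDR07} Chaudhuri, S., Drton, M. and Richardson, T. S. (2007). Estimation of a covariance matrix with zeros. \emph{Biometrika} 94, 199--216.

\bibitem[Cohen et~al.(2015)]{CLM15} Cohen, M. B., Lee, Y. T., Musco, C., Musco, C., Peng, R. and Sidford, A. (2015). Uniform sampling for matrix approximation. In \emph{Innovations in Theoretical Computer Science}.

\bibitem[Csisz\'ar(1975)]{Csi75} Csisz\'ar, I. (1975). $I$-divergence geometry of probability distributions and minimization problems. \emph{Ann. Probab.} 3, 146--158.

\bibitem[Drton et~al.(2019)]{DFKP19} Drton, M., Fox, C., K\"aufl, A. and Pouliot, G. (2019). The maximum likelihood threshold of a path diagram. \emph{Ann. Statist.} 47, 1536--1553.

\bibitem[Kamath et~al.(2019)]{KLSU19} Kamath, G., Li, J., Singhal, V. and Ullman, J. (2019). Privately learning high-dimensional distributions. In \emph{Conference on Learning Theory}.

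\bibitem[Kauermann(1996)]{Kau96} Kauermann, G. (1996). On a dualization of graphical Gaussian models. \emph{Scand. J. Statist.} 23, 105--116.

\bibitem[Laurent and Massart(2000)]{LM00} Laurent, B. and Massart, P. (2000). Adaptive estimation of a quadratic functional by model selection. \emph{Ann. Statist.} 28, 1302--1338.

\bibitem[Sun et~al.(2026)]{SCQ26} Sun, H.-X., Chen, S. X. and Qiu, Y. (2026). Localization estimator for high dimensional tensor covariance matrices. arXiv:2601.06989.

\bibitem[Tropp(2012)]{Tro12} Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12, 389--434.

\bibitem[Vandenberghe et~al.(1998)]{VBW98} Vandenberghe, L., Boyd, S. and Wu, S.-P. (1998). Determinant maximization with linear matrix inequality constraints. \emph{SIAM J. Matrix Anal. Appl.} 19, 499--533.

\bibitem[Verzelen(2010)]{Ver10} Verzelen, N. (2010). Adaptive estimation of covariance matrices via Cholesky decomposition. \emph{Electron. J. Stat.} 4, 1113--1150.

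\bibitem[Yang and Barron(1999)]{YB99} Yang, Y. and Barron, A. (1999). Information-theoretic determination of minimax rates of convergence. \emph{Ann. Statist.} 27, 1564--1599.

\bibitem[Zwiernik et~al.(2017)]{ZUR17} Zwiernik, P., Uhler, C. and Richards, D. (2017). Maximum likelihood estimation for linear Gaussian covariance models. \emph{J. R. Stat. Soc. Ser. B} 79, 1269--1292.

\end{thebibliography}

\end{document}
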